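# The Carrell–Goulden formula is a cofactor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrell and Goulden found the Schur expansion of $B(t)s_\lambda$, where $B(t)$ is Bernstein's operator. We show that, after the substitution $p_k\mapsto-(x_1^k+\dots+x_N^k)$, their formula is the expansion of one determinant along its first row. The $i$th cofactor gives the $i$th term, with its sign and its power of $t$. The proof needs no cancellation, straightening or commutation relations.

## 1. The theorem

Let $\Lambda=\mathbb Q[p_1,p_2,\dots]$ be the ring of symmetric functions, where the $p_k$ are the power sums. Bernstein's operator [Z, p. 69] is

$$
B(t)=\sum_{n\in\mathbb Z}B_nt^n=\exp\Big(\sum_{k\ge1}\frac{t^k}{k}p_k\Big)\exp\Big(-\sum_{k\ge1}t^{-k}\frac{\partial}{\partial p_k}\Big).
$$

By Taylor's formula, for $f\in\Lambda$,

$$
B(t)f=\exp\Big(\sum_{k\ge1}\frac{t^k}{k}p_k\Big)\cdot f\big|_{p_k\,\mapsto\, p_k-t^{-k}}. \tag{1}
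$$

Partitions are padded with zeros. We write $\lambda'$ for the conjugate of $\lambda$, so $\lambda'_i$ is the length of column $i$ of its diagram. For $i\ge1$, Carrell and Goulden define

$$
\lambda^{(i)}=(\lambda_1-1,\dots,\lambda_j-1,\ i-1,\ \lambda_{j+1},\lambda_{j+2},\dots),
$$

where $j=\lambda'_i$ is the number of parts of $\lambda$ that are at least $i$. Equivalently, take the *code* of $\lambda$, which is the boundary of its diagram written as a two-way infinite word in up-steps U and right-steps R, and change the $i$th R to a U.

Shortening the first $j$ rows deletes column $i$. Inserting a row of length $i-1$ lengthens the first $i-1$ columns. So in terms of columns the definition reads

$$
(\lambda^{(i)})'=(\lambda'_1+1,\dots,\lambda'_{i-1}+1,\ \lambda'_{i+1},\lambda'_{i+2},\dots),
\qquad |\lambda^{(i)}|-|\lambda|=i-1-\lambda'_i. \tag{2}
$$

**Theorem** (Carrell–Goulden [CG, Theorem 3.4]). *For every partition $\lambda$,*

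$$
B(t)\,s_\lambda=\sum_{i\ge1}(-1)^{|\lambda|-|\lambda^{(i)}|+i-1}\;t^{|\lambda^{(i)}|-|\lambda|}\;s_{\lambda^{(i)}}.
$$

By (2), the exponents of $t$ increase strictly with $i$, so the right side is a Laurent series over $\Lambda$.

## 2. Earlier proofs, and what is new

The earlier proofs known to me are of two kinds.

**Proofs by cancellation.** Carrell and Goulden [CG] expand $B(t)s_\lambda$ using two Pieri rules. They cancel terms by a sign-reversing involution and then classify the surviving shapes. Loehr and Warrington [LW] treat the same operator by involutions on abaci.

**Proofs by straightening.** Hird, Jing and Stitzinger gave two shorter proofs in [HJS1] and another in [HJS2]. These take as given Bernstein's theorem $s_\lambda=B_{\lambda_1}\cdots B_{\lambda_l}1$ and the relation $B_mB_n=-B_{n-1}B_{m+1}$, or their vertex-operator equivalents. Counting the work in those results, the shortest earlier route I know has two stages.

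1. Prove that $B_ns_\lambda$ is the Jacobi–Trudi determinant of the sequence $(n,\lambda_1,\lambda_2,\dots)$. This is done with generating functions [M, I.5, Example 29], or by manipulating Jacobi–Trudi determinants (compare [JR]).
2. Straighten that sequence, which need not be a partition. One finds the $n$ that give zero, reorders the sequence for the other $n$ while tracking the sign, and matches those $n$ with the indices $i$. See [HJS1, §3] and [R].

**What is new.** The contribution of this note is a proof in which the theorem is, term by term, a single cofactor expansion. Straightening is needed above because $\lambda^{(i)}$ is reached by *inserting a row*, which can duplicate another row of the determinant or be out of order. We reach $\lambda^{(i)}$ by *deleting a column*, as in (2). Deleting an entry from a strictly decreasing list of exponents leaves a strictly decreasing list, so stage 2 disappears. Stage 1 is replaced by a substitution into the definition of a Schur polynomial.

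The ingredients are classical. Reading a shift of the power sums as adding a variable is standard in plethystic calculus and in soliton theory, where it is called the Miwa shift. The link between vertex operators and Vandermonde determinants is familiar from finite forms of the boson–fermion correspondence; see Khoroshkin and Matushko [KM] and Gatto and Yousofzadeh [GY]. I have not seen these ideas combined into the proof below.

## 3. The proof

For a list of variables $X=(x_1,\dots,x_N)$, let $f(X)$ be the evaluation of $f\in\Lambda$ at $X$, and put $\Delta(X)=\prod_{a<b}(x_a-x_b)$.

We use two facts about Schur functions. The first is their classical definition [M, I (3.1)]:

$$
s_\mu(X)=\frac{\det\big(x_r^{\,\mu_c+N-c}\big)_{1\le r,c\le N}}{\Delta(X)} \tag{3}
$$

if $\mu$ has at most $N$ nonzero parts, and $s_\mu(X)=0$ otherwise.

The second is the conjugation rule $\omega s_\nu=s_{\nu'}$ [M, I (3.8)]. Since $\omega p_k=(-1)^{k-1}p_k$ and $s_\nu$ is homogeneous, it can be written

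$$
s_\nu\big|_{p_k\,\mapsto\,-p_k}=(-1)^{|\nu|}s_{\nu'}. \tag{4}
$$

**Proof of the theorem.** Take $N\ge\lambda_1$. Let $\varphi$ be the substitution $p_k\mapsto-p_k(X)$, applied coefficientwise to series in $t$. A nonzero symmetric function stays nonzero in sufficiently many variables. So it suffices to show, for every such $N$, that both sides of the theorem have the same image under $\varphi$.

Adjoin one more variable by putting $Y=(t^{-1},x_1,\dots,x_N)$. Then

$$
\varphi(p_k-t^{-k})=-p_k(Y),\qquad
\varphi\Big(\exp\sum_{k\ge1}\frac{t^k}{k}p_k\Big)=\prod_{r=1}^N(1-tx_r)=t^N\frac{\Delta(Y)}{\Delta(X)}.
$$

Apply (1) and (4), and then (3) for the $N+1$ variables $Y$. Absorbing $t^N$ into the first row, we get

$$
\varphi\big(B(t)s_\lambda\big)
=(-1)^{|\lambda|}\,t^N\frac{\Delta(Y)}{\Delta(X)}\,s_{\lambda'}(Y)
=\frac{(-1)^{|\lambda|}}{\Delta(X)}
\begin{vmatrix}
t^{-\lambda'_1}&t^{1-\lambda'_2}&\cdots&t^{N-\lambda'_{N+1}}\\
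x_1^{\lambda'_1+N}&x_1^{\lambda'_2+N-1}&\cdots&x_1^{\lambda'_{N+1}}\\
\vdots&\vdots&&\vdots\\
x_N^{\lambda'_1+N}&x_N^{\lambda'_2+N-1}&\cdots&x_N^{\lambda'_{N+1}}
\end{vmatrix}.
$$

Expand along the first row. Its $i$th entry is $t^{i-1-\lambda'_i}=t^{|\lambda^{(i)}|-|\lambda|}$. In the corresponding minor, column $c$ has exponent $(\lambda'_c+1)+N-c$ for $c<i$, and $\lambda'_{c+1}+N-c$ for $c\ge i$. By (2), (3) and (4), this minor equals

$$
\Delta(X)\,s_{(\lambda^{(i)})'}(X)=(-1)^{|\lambda^{(i)}|}\,\Delta(X)\,\varphi(s_{\lambda^{(i)}}).
$$

Hence

$$
\varphi\big(B(t)s_\lambda\big)=\sum_{i=1}^{N+1}(-1)^{|\lambda|-|\lambda^{(i)}|+i-1}\;t^{|\lambda^{(i)}|-|\lambda|}\;\varphi(s_{\lambda^{(i)}}).
$$

For $i>N+1$ the partition $\lambda^{(i)}$ has more than $N$ columns, so $\varphi(s_{\lambda^{(i)}})=0$. The sum is therefore the image of the whole right side of the theorem. ∎

## 4. An example and two consequences

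**Example.** For $\lambda=\lambda'=(2,1)$ and $N=2$, the cofactor expansion is

$$
\frac1{x_1-x_2}\begin{vmatrix}t^{-2}&1&t^2\\x_1^4&x_1^2&1\\x_2^4&x_2^2&1\end{vmatrix}
=t^{-2}s_{(1)}(X)-s_{(3)}(X)+t^2s_{(3,2)}(X).
$$

All the partitions here have odd size, so the signs from (4) cancel. Conjugating gives the first three terms of

$$
B(t)s_{(2,1)}=t^{-2}s_{(1)}-s_{(1,1,1)}+t^2s_{(2,2,1)}+\cdots.
$$

**Bernstein's theorem.** For $n\ge\lambda_1$, the term $i=n+1$ of the theorem gives $B_ns_\lambda=s_{(n,\lambda_1,\lambda_2,\dots)}$. Induction on the number $l$ of parts yields $s_\lambda=B_{\lambda_1}\cdots B_{\lambda_l}1$. Thus the result assumed in [HJS1, HJS2] is a consequence here, as it is in [CG].

**The dual formula.** For their application to the KP hierarchy, Carrell and Goulden also need the action of

$$
B^\perp(t^{-1})=\exp\Big(-\sum_{k\ge1}\frac{t^k}{k}p_k\Big)\exp\Big(\sum_{k\ge1}t^{-k}\frac{\partial}{\partial p_k}\Big).
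$$

The same computation gives it from (3) alone. For large $N$, ordinary evaluation at $X$ sends $B^\perp(t^{-1})s_\lambda$ to $t^N\Delta(Y)s_\lambda(Y)/\Delta(X)$. This is $\Delta(X)^{-1}$ times the determinant of Section 3, with $\lambda$ in place of $\lambda'$. Expanding along the first row as before gives

$$
B^\perp(t^{-1})\,s_\lambda=\sum_{i\ge1}(-1)^{i-1}\,t^{\,i-1-\lambda_i}\,s_{(\lambda_1+1,\dots,\lambda_{i-1}+1,\,\lambda_{i+1},\,\lambda_{i+2},\dots)}.
$$

## Appendix. The conjugation rule

Rule (4) is a textbook fact, and the proof above is complete as it stands. To confirm that (4) does not depend on anything about $B(t)$, we recall a standard derivation from (3); compare [M, I.3, Example 11].

Multiplying the determinant in (3) by $p_k(X)$ gives the sum of the $N$ determinants obtained by raising the exponent in one column by $k$. Discard those with two equal columns, and put the columns of the others in order. The U's in the code of $\nu$ sit at the positions $\nu_c-c$, which are the column exponents shifted by $N$. Taking $N$ large, we obtain

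$$
p_ks_\nu=\sum(-1)^us_\mu .
$$

The sum runs over all ways to exchange a U in the code of $\nu$ with an R lying $k$ places to its right. Here $\mu$ is the resulting partition, of size $|\nu|+k$, and $u$ is the number of U's strictly between the exchanged letters.

Conjugation reverses the code and interchanges U with R. It therefore matches the exchanges for $\nu$ with those for $\nu'$, replacing $\mu$ by $\mu'$ and $u$ by $k-1-u$. So the linear map $T\colon s_\nu\mapsto(-1)^{|\nu|}s_{\nu'}$ satisfies $T(p_kf)=-p_kT(f)$ for all $f\in\Lambda$. Since $T(1)=1$, it is the substitution $p_k\mapsto-p_k$. This proves (4).
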